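\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}_{\vartheta}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hel}{\mathfrak{H}}
\newcommand{\Ln}{\mathfrak{L}_n}
\newcommand{\Qt}{\widetilde{Q}_n}
\newcommand{\Qe}{Q^{\mathrm{eq}}_n}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of space-time large deviations]{A short proof of the space-time large deviation principle for continuum birth-and-death processes}
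\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spatial birth-and-death processes, empirical process, large deviations, relative entropy, Hellinger distance.}
\subjclass[2020]{Primary 60F10, 82C21; Secondary 60K35, 60G55}

\begin{document}

\begin{abstract}
Jahnel, K\"oppl, Steenbeck and Zass recently proved that the space-time empirical process of the birth-and-death dynamics with area interaction obeys a large deviation principle at every inverse temperature. We give a short, self-contained proof of their theorem in its full generality. The lower bound comes from independent spatial columns that run through the whole time interval, so that no blocks have to be glued in time. One exponential inequality yields the upper bound, exponential tightness and the approximation of the Girsanov density. We also rederive their Hellinger formula for the cost of a time marginal from time reversal and the spectral theorem, without constructing an optimal process.
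\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider particles in $\R^d$, $d\ge1$, that do not move, die at unit rate, and are born at a rate $b(x,\eta)$ depending on the location $x$ and on the current configuration $\eta$. The formal generator of this evolution is
\begin{equation}\label{eq:generator}
(\mathscr Lf)(\eta)=\int_{\R^d}\dd x\,b(x,\eta)\big(f(\eta+\delta_x)-f(\eta)\big)+\sum_{x\in\eta}\big(f(\eta-\delta_x)-f(\eta)\big).
\end{equation}
We take for $b$ the Papangelou intensity of the area interaction. Our question is how unlikely it is that the path, viewed from a uniform point of a large space-time box, resembles a prescribed stationary law.

Such dynamics originate in the work of Preston~\cite{Pre75}, and a pathwise construction in infinite volume is due to Garcia and Kurtz~\cite{GK06}. Process-level large deviations were established by Donsker and Varadhan~\cite{DV83} for Markov processes and by Georgii and Zessin~\cite{GZ93} for marked point fields. The space-time version for spin-flip systems on the lattice is due to Dai Pra~\cite{DP93a,DP93b}. In the continuum, the question was answered by Jahnel, K\"oppl, Steenbeck and Zass~\cite{JKSZ}. They also showed that the cost of a time marginal is a Hellinger distance, in analogy with lattice conjectures of Dai Pra~\cite{DP94} and Handa~\cite{Han96}. As far as we know, theirs are the only proofs of these two results.\medskip

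\textbf{Main contributions.}
We reprove the space-time large deviation principle \cite[Theorem~2.1]{JKSZ}, with the same topology, rate function and initial conditions. No result of~\cite{JKSZ} is used. As there, we treat the free evolution first and then change the measure, but the three long parts of the argument are replaced.

\emph{Lower bound.} In~\cite{JKSZ}, the box is tiled by space-time blocks. Each block is truncated, smoothed, filled at its start and emptied at its end, and four parameters are tuned so that a stationary block law approximates the target. We cut the box in space only. Independent columns already give a law of large numbers, and their entropy is bounded by the definition of the rate function. The initial condition is then adjusted a single time, at negligible cost.

\emph{Exponential tightness.} In~\cite{JKSZ}, compact sets of paths are built explicitly, and overcrowding, close jumps and jumps near endpoints are estimated separately. We apply Prokhorov's theorem in one fixed window and insert the resulting compact set into the inequality that proves the upper bound.

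\emph{Interaction.} In~\cite{JKSZ}, the Girsanov density is mollified with three parameters. The errors are handled by colouring arguments and Palm calculus, and boundary conditions are compared in a separate step. We discretise time. The same inequality then reduces the whole approximation to dominated convergence in one window.

Our argument allows random initial conditions at no extra cost. Applied in equilibrium, it leads to a short proof of the second main result, \cite[Theorem~2.3]{JKSZ}.

Several ingredients are borrowed. The block inequality (Lemma~\ref{lem:block}) and the local upper bound derived from it follow \cite{DV83,DP93a} and \cite[Section~7.1]{JKSZ}. Deducing exponential tightness from a Feller property and a bound on occupation times is in the spirit of \cite{DV76,DV83}. Independent sampling in boxes is the usual route to lower bounds, see~\cite{GZ93}. The exponential moment of the occupation time and the relocation of particles within small cells appear in~\cite{JKSZ}. For the marginals, we adapt the forward--backward martingale idea of Lyons and Zheng~\cite{LZ88} and the Dirichlet-form description of reversible rate functions from~\cite{DV75}; see~\cite{DL15} for jump processes.\medskip

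\textbf{Organisation of the manuscript.}
Section~\ref{sec:setting} gives the definitions and the two theorems, and Section~\ref{sec:outlook} comments on their scope. Section~\ref{sec:strategy} derives the theorems from intermediate results. These are proved in Sections~\ref{sec:entropy}--\ref{sec:interacting} for the space-time principle and in Section~\ref{sec:marginal} for the marginals. The appendix concerns the metric on path space.

\section{Setting and main results}\label{sec:setting}
The setting and most of the notation are those of~\cite{JKSZ}.

\subsection{Configurations and paths}
Let $\Om$ be the space of locally finite counting measures on $\R^d$, multiple points allowed, with the vague topology. Write $\langle\eta,g\rangle=\int g\,\dd\eta$, let $\eta_A$ be the restriction of $\eta$ to $A$, and put $\theta_x\eta=\eta(\cdot+x)$. The path space $E=D(\R;\Om)$ carries the local Skorokhod $J_1$ topology and the shifts $(\theta_{(x,s)}\omega)_t=\theta_x\omega_{s+t}$. Paths indexed by $\R_+$ are continued constantly to negative times. For $\Delta\subset\R^d\times\R$, the $\sigma$-algebra $\Fcal_\Delta$ is generated by the counts $\omega_t(B)$ with $B\times\{t\}\subset\Delta$.

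We denote by $\mathcal P(E)$ the probability measures on $E$, and by $\PP(E)$ and $\PP(\Om)$ the shift-invariant probability measures on $E$ and $\Om$. All three spaces carry the weak topology. Expectations are written $P[f]$, and $P_0$ is the law of $\omega_0$ under $P$. Throughout, $C=[0,1)^d$, and $\rho(\mu)=\mu[\eta(C)]$ is the intensity of $\mu\in\PP(\Om)$.

\subsection{The dynamics}
Fix $R>0$ and $\beta\in\R$. With $B_r(x)$ the closed ball and $|\cdot|$ the volume, the birth rate of the area interaction is
\[
b(x,\eta)=\exp\Big(-\beta\,\Big|B_{R/2}(x)\setminus\bigcup_{y\in\eta}B_{R/2}(y)\Big|\Big).
\]
It is jointly continuous, depends on $\eta$ only inside $B_R(x)$, and equals $b_0(\theta_x\eta)$ with $b_0=b(0,\cdot)$. Moreover, $|\log b|\le L:=|\beta||B_{R/2}(0)|$.

The law $Q^\beta_\xi$ of the process with generator~\eqref{eq:generator} started from $\xi$ is given by the graphical construction \cite[Theorem~2.13]{GK06}. Births are proposed by a Poisson process of intensity $\e^L\dd x\,\dd t$, and a proposal $(x,t)$ is accepted with probability $\e^{-L}b(x,\omega_{t-})$. Initial particles and proposals carry independent $\mathrm{Exp}(1)$ lifetimes. The paths are almost surely \emph{legal}: in each bounded space-time region they change finitely often, each time by a single birth or death.

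The \emph{free evolution} is $Q_\xi=Q^0_\xi$, and we write $\nu Q=\int\nu(\dd\xi)\,Q_\xi$. For $\xi=\sum_i\delta_{x_i}$, it is the law of
\begin{equation}\label{eq:free}
\omega_t=\omega^\emptyset_t+\sum_i\1_{\{\tau_i>t\}}\delta_{x_i},
\end{equation}
where $\omega^\emptyset\sim Q_\emptyset$ and the $\tau_i\sim\mathrm{Exp}(1)$ are independent. We couple free evolutions by using the same $\omega^\emptyset$ and $\tau_i$ with different positions $x_i$.

\subsection{The empirical process}
Put $\Lambda_n=[-n/2,n/2)^d$, $\Delta_n=\Lambda_n\times[0,n)$ and $v_n=|\Delta_n|=n^{d+1}$. Let $\eta^{(n)}$ be the periodic continuation of $\eta_{\Lambda_n}$, and let $\omega^{(n)}$ be the periodic continuation, in space and time, of the restriction of $\omega$ to $\Delta_n$. The empirical process is
\[
R_n=R_{n,\omega}=\frac1{v_n}\int_{\Delta_n}\dd z\,\delta_{\theta_z\omega^{(n)}}\in\PP(E).
\]
The \emph{periodic dynamics} lives in $\Lambda_n$ and has birth rate $b(x,\eta^{(n)})$.

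\subsection{The rate function}
A \emph{window} is a set $W=A\times[0,T]$, where $A$ is a translate of some $(0,a)^d$ and $T>0$. For $P\in\PP(E)$, let $h_W(P)$ be the relative entropy $\Ent(P\,|\,P_0Q)$ computed on $\Fcal_W$. The \emph{dynamical specific entropy} is
\[
H(P)=\sup_W\frac{h_W(P)}{|W|}.
\]
For a legal path, set
\[
F(\omega)=1-b(0,\omega_0)+\sum_{\text{births }(x,t)\in C\times(0,1]}\log b(x,\omega_{t-}).
\]
If $H(P)<\infty$, we shall see that $P$-almost all paths are legal and that $F$ is $P$-integrable. We then put $H^\beta(P)=H(P)-P[F]$. Otherwise $H^\beta(P)=\infty$.

\subsection{Space-time large deviations}
The first assertion below is \cite[Theorem~2.1]{JKSZ}.

\begin{theorem}[Space-time LDP]\label{thm:main}
Let $\beta\in\R$, and let $\xi\in\Om$ satisfy $\xi(\Lambda_n)=o(v_n)$. Under $Q^\beta_n=Q^\beta_\xi$, the sequence $(R_n)$ obeys the large deviation principle in $\PP(E)$ with speed $v_n$ and good rate function $H^\beta$. In other words, $H^\beta$ has compact sublevel sets, and every Borel set $G$ satisfies
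\[
-\inf_{G^\circ}H^\beta\le\liminf_{n\to\infty}\frac{\log Q^\beta_n(R_n\in G)}{v_n}\le\limsup_{n\to\infty}\frac{\log Q^\beta_n(R_n\in G)}{v_n}\le-\inf_{\overline G}H^\beta .
\]
More generally, this holds if $Q^\beta_n$ is the law of the infinite-volume dynamics, or of the periodic dynamics in $\Lambda_n$, with an initial law $\nu_n$ such that
\begin{equation}\label{eq:initial}
\nu_n\big[2^{\eta(\Lambda_n)}\big]=\e^{o(v_n)}.
\end{equation}
\end{theorem}

\subsection{Costs of prescribed marginals}
The reduced Palm measure $\mu_0^!$ of $\mu\in\PP(\Om)$ has total mass $\rho(\mu)$ and is determined by Campbell's formula
\begin{equation}\label{eq:campbell}
\int\mu(\dd\eta)\sum_{x\in\eta}g\big(x,\theta_x(\eta-\delta_x)\big)=\int\dd x\,\mu_0^![g(x,\cdot)],\qquad g\ge0.
\end{equation}
By the Georgii--Nguyen--Zessin theorem~\cite{NZ79}, $\mu$ is a Gibbs measure for the area interaction if and only if $\mu^!_0=b_0\mu$. If two measures $\mathfrak M,\mathfrak N$ have densities $s,t$ with respect to a third measure $\sigma$, their Hellinger distance is given by $2\Hel^2(\mathfrak M,\mathfrak N)=\int(\sqrt s-\sqrt t)^2\,\dd\sigma$. Define
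\[
J(\mu)=2\Hel^2(b_0\mu,\mu_0^!)\ \text{ if }\rho(\mu)<\infty,\qquad J(\mu)=\infty\ \text{ otherwise}.
\]
The next statement contains \cite[Theorem~2.3]{JKSZ}.

\begin{theorem}[Marginal LDP]\label{thm:marginal}
In the setting of Theorem~\ref{thm:main}, the marginals $M_n=(R_n)_0$ obey the large deviation principle in $\PP(\Om)$ with speed $v_n$ and good rate function
\[
\mathfrak I^\beta(\mu):=\min\{H^\beta(P)\colon P_0=\mu\}=J(\mu).
\]
Its minimum is zero and is attained precisely at the translation-invariant Gibbs measures.
\end{theorem}

\section{Outlook and comments}\label{sec:outlook}
The proof of Theorem~\ref{thm:main} uses four properties of $b$: it is translation covariant, has finite range, is continuous, and has a bounded logarithm. The theorem therefore holds for every such birth rate. Uniform continuity in the birth location, which is listed in \cite[Section~3.1]{JKSZ}, is not needed. Reversibility enters only in Theorem~\ref{thm:marginal}.

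The paper~\cite{JKSZ} also contains further representations of the rate function, weak large deviation principles in other topologies, and counterexamples. We neither use nor reprove these.

\section{Proof strategy}\label{sec:strategy}
We estimate the probabilities of small balls and apply the following standard criterion \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ98}. Let $(\mathbb P_n)$ be laws on a metric space that are \emph{exponentially tight}: for each $\alpha>0$, the complement of some compact set has probability at most $\e^{-\alpha v_n}$ for large $n$. Suppose that, for every $y$, the open balls $B(y,\delta)$ satisfy
\begin{equation}\label{eq:criterion}
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac{\log\mathbb P_n(B(y,\delta))}{v_n}=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\log\mathbb P_n(B(y,\delta))}{v_n}=-I(y).
\end{equation}
Then the large deviation principle holds with good rate function $I$.

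The next lemma, proved in Appendix~\ref{app:topology}, is all that we need about the Skorokhod topology.

\begin{lemma}[Topological facts]\label{lem:topology}
\textup{(i)} The topologies of $\Om$ and $E$ are induced by complete separable metrics $d_\Om,d_E\le1$ for which
\begin{equation}\label{eq:metric}
d_\Om(\eta,\eta')\le\epsilon_r+\|\eta-\eta'\|_r,\qquad d_E(\omega,\omega')\le\epsilon_r+\sup_{|t|\le r}\|\omega_t-\omega'_t\|_r,\qquad r>0.
\end{equation}
Here $\epsilon_r\to0$ as $r\to\infty$, and $\|\eta-\eta'\|_r$ is the supremum of $|\langle\eta-\eta',g\rangle|$ over the $1$-Lipschitz functions $g$ supported in $(-r,r)^d$.

\textup{(ii)} Let $P\in\PP(E)$ and $t\in\R$. The map $\omega\mapsto\omega_t$ is continuous at $P$-almost every path. Moreover, $\eta(\partial C)=0$ almost surely under every $\mu\in\PP(\Om)$.
\end{lemma}

Let $\dist(P,P')$ be the supremum of $|P[f]-P'[f]|$ over all $1$-Lipschitz $f\colon E\to[0,1]$. This is a complete metric for weak convergence on $\mathcal P(E)$ \cite[Sections~11.3 and~11.5]{Dud02}, and $\PP(E)$ is a closed subset. We fix laws $\nu_n$ satisfying~\eqref{eq:initial}, which covers $\nu_n=\delta_\xi$, and write
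\[
Q_n=\nu_nQ,\qquad U_n(P,\delta)=\{\dist(R_n,P)<\delta\}\in\Fcal_{\Delta_n}.
\]

\subsection{The non-interacting case}

\begin{proposition}[Local lower bound]\label{prop:lower}
For all $P\in\PP(E)$ and $\delta>0$,
\[
\liminf_{n\to\infty}v_n^{-1}\log Q_n(U_n(P,\delta))\ge-H(P).
\]
\end{proposition}

\begin{proposition}[Local upper bound]\label{prop:upper}
For all $P\in\PP(E)$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}v_n^{-1}\log Q_n(U_n(P,\delta))\le-H(P).
\]
\end{proposition}

\begin{proposition}[Exponential tightness]\label{prop:tight}
The laws of $R_n$ under $Q_n$ are exponentially tight in $\PP(E)$.
\end{proposition}

\subsection{The interacting case}
Let $b_n(x,\eta)$ stand for $b(x,\eta)$ or $b(x,\eta^{(n)})$, according to the dynamics considered. We switch off the interaction inside $\Delta_n$ by setting
\[
\Ln=\int_{\Delta_n}\dd x\,\dd t\,\big(1-b_n(x,\omega_t)\big)+\sum_{\text{births }(x,t)\in\Delta_n}\log b_n(x,\omega_{t-}),\qquad\Qt=\e^{-\Ln}Q^\beta_n .
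\]

\begin{proposition}[The Girsanov density]\label{prop:density}
\textup{(i)} The measure $\Qt$ is a probability measure and agrees with $Q_n$ on $\Fcal_{\Delta_n}$. With $\kappa=\e^{2L}$, every event $\Gamma$ satisfies
\begin{equation}\label{eq:CS}
Q^\beta_n(\Gamma)\le\e^{\kappa v_n}\,\Qt(\Gamma)^{1/2}.
\end{equation}

\textup{(ii)} Let $H(P)<\infty$ and $\alpha,\epsilon>0$. Then $F$ is $P$-integrable, and for all sufficiently small $\delta$ the events
\[
X_n=U_n(P,\delta)\cap\big\{|\Ln-v_nP[F]|>\epsilon v_n\big\}
\]
satisfy $\Qt(X_n)\le\e^{-\alpha v_n+o(v_n)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:density}(i), exponential tightness passes from $Q_n$ to $Q^\beta_n$. If $H(P)=\infty$, then~\eqref{eq:CS} and Proposition~\ref{prop:upper} give~\eqref{eq:criterion} at $P$ with $I(P)=\infty$.

Let $H(P)<\infty$ and $\epsilon>0$. Take $\alpha>H(P)$ so large that $\kappa-\alpha/2<P[F]-H(P)$. With $U_n=U_n(P,\delta)$, we have
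\[
\e^{(P[F]-\epsilon)v_n}\big(Q_n(U_n)-\Qt(X_n)\big)\le Q^\beta_n(U_n)\le\e^{(P[F]+\epsilon)v_n}Q_n(U_n)+\e^{\kappa v_n}\Qt(X_n)^{1/2}.
\]
For small $\delta$, the two terms containing $X_n$ are negligible, by Propositions~\ref{prop:lower} and~\ref{prop:density}(ii). Propositions~\ref{prop:lower} and~\ref{prop:upper} now place both limits in~\eqref{eq:criterion} within $\epsilon$ of $P[F]-H(P)$. Hence~\eqref{eq:criterion} holds with $I=H^\beta$.
\end{proof}

\subsection{Prescribed time marginals}
Since the rate function does not depend on the initial law, we may compute it in equilibrium. Let $n>2R$, let $\pi_n$ be the Poisson law of unit intensity in $\Lambda_n$, and define the probability measure
\[
\gamma_n(\dd\eta)\propto\exp\Big(-\beta\,\Big|\Lambda_n\cap\bigcup_{y\in\eta^{(n)}}B_{R/2}(y)\Big|\Big)\,\pi_n(\dd\eta).
\]
Adding a point $x$ multiplies this density by $b(x,\eta^{(n)})$. By Mecke's formula, the periodic dynamics satisfies detailed balance with respect to $\gamma_n$. As it is a non-explosive jump process, its law $\Qe$ with initial distribution $\gamma_n$ is reversible. Moreover,
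\begin{equation}\label{eq:gamma}
|\log(\dd\gamma_n/\dd\pi_n)|\le|\beta|n^d,
\end{equation}
so that $\gamma_n$ satisfies~\eqref{eq:initial}.

\begin{lemma}[Time reversal]\label{lem:reversal}
Let $\rho(\mu)<\infty$ and $c<J(\mu)$. There is a bounded continuous function $\Psi$ on $\PP(\Om)$ with $\Psi(\mu)>c$ and $\Qe[\e^{v_n\Psi(M_n)}]\le1$ for all large $n$.
\end{lemma}

\begin{lemma}[Spectral bound]\label{lem:spectral}
Let $\rho(\mu)<\infty$ and $V\in C_b(\Om)$. Then
\[
\liminf_{n\to\infty}v_n^{-1}\log\Qe\big[\e^{v_nM_n[V]}\big]\ge\mu[V]-J(\mu).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:marginal}]
The map $P\mapsto P_0$ is continuous by Lemma~\ref{lem:topology}(ii), and constant paths show that it is onto. The contraction principle gives the large deviation principle with good rate function $\mathfrak I^\beta$, also under $\Qe$. In particular, $\min\mathfrak I^\beta=0$. If $\rho(\mu)=\infty$, then $\mathfrak I^\beta(\mu)=\infty$ by Lemma~\ref{lem:intensity} below.

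Let $\rho(\mu)<\infty$. Varadhan's lemma \cite[Theorem~4.3.1]{DZ98} states that
\[
v_n^{-1}\log\Qe\big[\e^{v_n\Psi(M_n)}\big]\to\sup(\Psi-\mathfrak I^\beta)
\]
for bounded continuous $\Psi$. Thus Lemma~\ref{lem:reversal} gives $\mathfrak I^\beta(\mu)\ge J(\mu)$, and Lemma~\ref{lem:spectral} gives
\begin{equation}\label{eq:dual}
J(\mu)\ge\sup_{V\in C_b(\Om)}\Big(\mu[V]-\sup_{\mu'}\big(\mu'[V]-\mathfrak I^\beta(\mu')\big)\Big).
\end{equation}
Relative entropy is jointly convex and $P\mapsto P[F]$ is affine, so $H$, $H^\beta$ and $\mathfrak I^\beta$ are convex. Extend $\mathfrak I^\beta$ by $\infty$ to all finite signed measures, with the topology generated by $C_b(\Om)$. It is lower semicontinuous there, because its sublevel sets are compact. By convex duality \cite[Lemma~4.5.8]{DZ98}, it equals its double Legendre transform, which is the right-hand side of~\eqref{eq:dual}. Hence $\mathfrak I^\beta=J$.

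Finally, $\mu_0^!=b_0\mu$ implies $\rho(\mu)\le\e^L$. So $J(\mu)=0$ is equivalent to $\mu_0^!=b_0\mu$, that is, to the Gibbs property.
\end{proof}

\section{Entropy and exponential moments in a window}\label{sec:entropy}
Recall that $\Ent(\mathbb P\,|\,\mathbb Q)$ is the smallest constant for which the \emph{entropy inequality}
\begin{equation}\label{eq:entropy}
\mathbb P[f]\le\Ent(\mathbb P\,|\,\mathbb Q)+\log\mathbb Q[\e^f]
\end{equation}
holds for all bounded measurable $f$. By truncation, the inequality extends to all $f$ with $\mathbb P[f^-]<\infty$. For a window $W=A\times[0,T]$ and an $\Fcal_W$-measurable function $f$, put
\[
S_nf(\omega)=\int_{\{z\colon z+W\subset\Delta_n\}}\dd z\,f(\theta_z\omega).
\]
Periodisation does not affect the integrand, and the domain of integration differs from $\Delta_n$ by volume $O(n^d)$. For bounded $f$ we therefore have, uniformly in the path,
\begin{equation}\label{eq:boundary}
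S_nf=v_nR_n[f]+O(n^d).
\end{equation}

\begin{lemma}[Block inequality]\label{lem:block}
Let $\psi$ be $\Fcal_W$-measurable and bounded below by a constant multiple of $1+\omega_0(A)$. Suppose that $Q_\eta[\e^\psi]\le1$ for all $\eta\in\Om$. Then
\[
Q_n\big(S_n\psi>\alpha|W|v_n\big)\le\e^{-\alpha v_n},\qquad\alpha\in\R,\ n\in\N .
\]
Moreover, $P[\psi]\le|W|H(P)$ for every $P\in\PP(E)$ with $P[\psi^-]<\infty$.
\end{lemma}

\begin{proof}
Let $a$ be the side length of $A$. For $u\in W$, let $\Sigma(u)$ be the sum of $\psi(\theta_z\omega)$ over those $z\in u+(a\Z^d\times T\Z)$ for which $z+W\subset\Delta_n$. Given the past up to time $s$, the paths in disjoint cubes are independent free evolutions started from $\omega_s$. Integrating out one time layer after another, beginning with the last, we obtain $Q_n[\e^{\Sigma(u)}]\le1$. The average of $\Sigma(u)$ over $u\in W$ is $S_n\psi/|W|$, so Jensen's inequality gives $Q_n[\e^{S_n\psi/|W|}]\le1$. Markov's inequality yields the first claim. The second is~\eqref{eq:entropy} for $P$ and $P_0Q$ on $\Fcal_W$.
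\end{proof}

The occupation time of a bounded set $A$ during $[0,T]$ is at most the sum of the lifetimes of the particles that are present in $A$ initially or born there by time $T$. A lifetime $\tau$ satisfies $\mathbb E[\e^{\tau/2}]=2$, and the number of births is Poisson. Therefore
\begin{equation}\label{eq:occupation}
Q_\eta\Big[\exp\Big(\frac12\int_0^T\dd t\,\omega_t(A)\Big)\Big]\le2^{\eta(A)}\e^{|A|T}.
\end{equation}

\begin{lemma}[Finite intensity]\label{lem:intensity}
If $H(P)<\infty$, then $P$-almost all paths are legal and $\rho(P_0)\le2(1+H(P))$.
\end{lemma}

\begin{proof}
We have $P\ll P_0Q$ on every $\Fcal_W$, so legality follows by stationarity. Let $A=(0,1)^d$ and $k,T>0$. By~\eqref{eq:occupation}, the bounded function
\[
\psi=\frac12\int_0^T\dd t\,\big(\omega_t(A)\wedge k\big)-T-\big(\omega_0(A)\wedge kT\big)
\]
satisfies $Q_\eta[\e^\psi]\le1$ if $\eta(A)\le kT$. For all other $\eta$ this is trivial, since then $\psi\le0$. Lemma~\ref{lem:block} and stationarity give
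\[
\tfrac12P[\omega_0(A)\wedge k]\le H(P)+1+P\big[(\omega_0(A)/T)\wedge k\big].
\]
Let $T\to\infty$ and then $k\to\infty$.
\end{proof}

We call a non-negative $\Fcal_W$-measurable function $f$ \emph{moderate} if
\begin{equation}\label{eq:moderate}
Q_\eta[\e^f]\le\e^{1+\eta(A)}\qquad\text{for all }\eta\in\Om.
\end{equation}
If the left-hand side is bounded in $\eta$, this needs to be checked for finitely many values of $\eta(A)$ only. The point of the next lemma is that its constant does not depend on $f$.

\begin{lemma}[Moderate functions]\label{lem:moderate}
Let $c_W=1+|W|+2|A|$. For every moderate $f$, every $\alpha>0$ and every $P\in\PP(E)$,
\[
Q_n\big(S_nf>c_W(1+\alpha)v_n\big)\le\e^{-\alpha v_n+o(v_n)},\qquad P[f]\le c_W(1+H(P)).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:block} applies to $\psi=f-1-\omega_0(A)$. Together with Lemma~\ref{lem:intensity}, it gives the second bound. For the first, put $Z_n=\int_0^n\dd t\,\omega_t(\Lambda_n)$ and note that
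\[
S_nf\le S_n\psi+v_n+|A|Z_n.
\]
The event $S_n\psi>\alpha|W|v_n$ has probability at most $\e^{-\alpha v_n}$. By~\eqref{eq:occupation} and~\eqref{eq:initial}, the event $Z_n>2(1+\alpha)v_n$ has probability at most $\e^{-\alpha v_n+o(v_n)}$.
\end{proof}

\section{Proof of the lower bound in the non-interacting case}\label{sec:lower}
Partition $\Lambda_n$ into half-open cubes of side $1/v_n$, called \emph{cells}. Let $[\eta]$ be the set of configurations that have as many points as $\eta$ in each cell. Call $\eta$ \emph{sparse} if $\eta(\Lambda_n)\le k_n:=n^{d+1/2}$. A sparse $\eta$ has two properties.
\begin{itemize}
\item[(S1)] Inside $\Lambda_n$, every element of $[\eta]$ arises from $\eta$ by moving the points within their cells, by a total distance of at most $k_n\sqrt d/v_n=\sqrt{d/n}$.
\item[(S2)] A Poisson process of intensity $q\in[\frac12,1]$ belongs to $[\eta]$ with probability at least
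\[
\e^{-n^d}\,\frac{(qv_n^{-d})^{\eta(\Lambda_n)}}{\eta(\Lambda_n)!}\ge\e^{-n^d}(2v_n^dk_n)^{-k_n}=\e^{-o(v_n)}.
\]
\end{itemize}
We first prove the lower bound for some sparse initial configuration, and then steer the process close to that configuration.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $H(P)<\infty$. Put $m=\lceil\sqrt n\,\rceil$ and $r=n^{1/4}$.

\emph{Step 1: Independent columns.}
Up to a null set, $\Lambda_n$ is the union of $m^d$ disjoint open cubes $A_i$ of side $n/m$. Take independent paths $\omega^i$ with law $P$, and let $\widehat P_n$ be the law of
\[
\widehat\omega_t=\sum_i(\omega^i_t)_{A_i},\qquad t\ge0.
\]
Let $f\colon E\to[0,1]$ be $1$-Lipschitz. For all $z\in\Delta_n$ outside a fraction $O(rm/n)=o(1)$, the box $z+[-r,r]^{d+1}$ lies in a single column $A_i\times[0,n)$. For these $z$, \eqref{eq:metric} gives $|f(\theta_z\widehat\omega^{(n)})-f(\theta_z\omega^i)|\le\epsilon_r$. Hence, with a deterministic error bound,
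\[
R_{n,\widehat\omega}[f]=\frac1{m^d}\sum_iY_i+o(1),\qquad Y_i=\frac1{n|A_i|}\int_{A_i\times[0,n)}\dd z\,f(\theta_z\omega^i).
\]
The $Y_i$ are independent, take values in $[0,1]$ and have mean $P[f]$. Since $m^d\to\infty$, Chebyshev's inequality shows that $R_{n,\widehat\omega}[f]\to P[f]$ in probability. Such functions $f$ generate the weak topology, so $\widehat P_n(U_n(P,\delta))\to1$. By Lemma~\ref{lem:intensity}, the mean of $\widehat\omega_0(\Lambda_n)$ is $O(n^d)=o(k_n)$. Thus
\[
\widehat P_n(\Gamma_n)\to1,\qquad\text{where }\Gamma_n=U_n(P,\delta)\cap\{\omega_0\text{ is sparse}\}.
\]

\emph{Step 2: Their entropy.}
Let $\widehat\nu_n$ be the law of $\widehat\omega_0$. Under both $\widehat P_n$ and $\widehat\nu_nQ$, the columns are independent and their faces stay empty. On $\Fcal_{\Lambda_n\times[0,n]}$ we therefore have
\[
\Ent(\widehat P_n\,|\,\widehat\nu_nQ)=\sum_ih_{A_i\times[0,n]}(P)\le v_nH(P).
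\]
For large $n$, apply~\eqref{eq:entropy} to the function $-\1_{\Gamma_n}\log\widehat\nu_nQ(\Gamma_n)$. This gives
\[
-\log\widehat\nu_nQ(\Gamma_n)\le\frac{v_nH(P)+\log2}{\widehat P_n(\Gamma_n)}.
\]
Now $\widehat\nu_nQ(\Gamma_n)$ is the $\widehat\nu_n$-integral of $Q_\eta(U_n(P,\delta))$ over the sparse $\eta$. So there are sparse configurations $\eta_n$ with
\begin{equation}\label{eq:goodstart}
Q_{\eta_n}(U_n(P,\delta))\ge\e^{-v_nH(P)-o(v_n)}.
\end{equation}

\emph{Step 3: Changing the initial condition.}
Under $Q_n$, each initial particle is dead at time $1$ with probability $q=1-\e^{-1}>\frac12$. Independently, the newborn particles alive at time $1$ form a Poisson process of intensity $q$. By Jensen's inequality, $\nu_n[q^{\eta(\Lambda_n)}]\ge1/\nu_n[2^{\eta(\Lambda_n)}]$. Hence~\eqref{eq:initial} and (S2) give
\begin{equation}\label{eq:steer}
Q_n(\omega_1\in[\eta_n])\ge\e^{-o(v_n)}.
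\end{equation}
Condition on a path up to time $1$ with $\omega_1\in[\eta_n]$. Match the points of $\omega_1$ and $\eta_n$ in $\Lambda_n$ as in (S1), and use~\eqref{eq:free} to couple $(\omega_{1+t})_{t\ge0}$ in $\Lambda_n$ with $\omega'\sim Q_{\eta_n}$. For large $n$, a cube of side $2r$ meets at most one periodic copy of each cell. By~\eqref{eq:metric},
\[
d_E\big(\theta_{(x,s+1)}\omega^{(n)},\,\theta_{(x,s)}\omega'^{(n)}\big)\le\epsilon_r+\sqrt{d/n},\qquad x\in\Lambda_n,\quad r\le s<n-1-r.
\]
For uniform $(x,s)\in\Delta_n$, the two shifted paths have laws $R_{n,\omega}$ and $R_{n,\omega'}$. Therefore
\[
\dist(R_{n,\omega},R_{n,\omega'})\le\epsilon_r+\sqrt{d/n}+(2r+1)/n,
\]
which is less than $\delta$ for large $n$. It follows that
\[
Q_n(U_n(P,2\delta))\ge Q_n(\omega_1\in[\eta_n])\,Q_{\eta_n}(U_n(P,\delta)).
\]
Since $\delta$ is arbitrary, \eqref{eq:goodstart} and~\eqref{eq:steer} complete the proof.
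\end{proof}

\section{Proof of the upper bound in the non-interacting case}\label{sec:upper}

\subsection{Small balls}
We use a standard consequence of martingale convergence and Lusin's theorem. Suppose that a $\sigma$-algebra is generated by a family of real variables. Under any finite measure, every bounded measurable function is then an $L^1$-limit of uniformly bounded \emph{cylinder functions}, that is, compactly supported continuous functions of finitely many of these variables.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $c<H(P)$. There are a window $W=A\times[0,T]$ and a bounded $\Fcal_W$-measurable $f$ with
\[
P[f]-\log P_0Q[\e^f]>c|W|.
\]
The variables $\langle\omega_t,g\rangle$ with $g\in C_c(A)$ and $t\in[0,T]$ generate $\Fcal_W$. Approximating in $L^1(P+P_0Q)$, we may take $f$ to be a cylinder function of these variables.

The function $\ell(\eta)=\log Q_\eta[\e^f]$ is bounded and depends only on $\eta_A$. It is also continuous. Indeed, let $\eta^j\to\eta$, and choose a cube containing $A$ whose boundary is not charged by $\eta$. For large $j$, the points of $\eta^j$ in this cube can be enumerated so that they converge to those of $\eta$. Then~\eqref{eq:free} and dominated convergence give $\ell(\eta^j)\to\ell(\eta)$.

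Put $\psi=f-\ell(\omega_0)$. Then $Q_\eta[\e^\psi]=1$ for all $\eta$, and $P[\psi]>c|W|$ by Jensen's inequality. By Lemma~\ref{lem:topology}(ii), the bounded function $\psi$ is continuous $P$-almost everywhere. Hence $R_n[\psi]>c|W|$ on $U_n(P,\delta)$ if $\delta$ is small. By~\eqref{eq:boundary} and Lemma~\ref{lem:block}, this event has probability at most $\e^{-cv_n+O(n^d)}$.
\end{proof}

\subsection{Exponential tightness}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
\emph{Step 1: One window.}
Fix $\alpha,\epsilon>0$. We find a compact set $\mathcal K\subset\mathcal P(E)$ with
\begin{equation}\label{eq:nearcompact}
Q_n\big(\dist(R_n,\mathcal K)>3\epsilon\big)\le\e^{-\alpha v_n+o(v_n)}.
\end{equation}
Choose $r$ with $\epsilon_r\le\epsilon$. Put $A=(-r,r)^d$, $W=A\times[0,2r]$ and $\lambda=c_W(1+\alpha)/\epsilon$. Cut the window out of a path by setting $\omega^\circ_t=(\omega_s)_A$, where $s$ is the point of $[0,2r]$ nearest to $t+r$. This defines an element of $E$ whenever $\omega$ changes finitely often in $W$, which holds almost surely under every $Q_\eta$ and under $R_n$. For other paths, let $\omega^\circ$ be the empty path.

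By~\eqref{eq:free} and~\eqref{eq:metric}, the law of $\omega^\circ$ under $Q_\eta$, where $\eta_A=\delta_{x_1}+\dots+\delta_{x_k}$, is a Lipschitz function of $(x_1,\dots,x_k)\in A^k$. The laws with $k\le\lambda$ thus form a totally bounded subset of the complete space $\mathcal P(E)$. By Prokhorov's theorem, there is a compact $K\subset E$ with
\[
Q_\eta(\omega^\circ\notin K)\le\e^{-\lambda}\qquad\text{whenever }\eta(A)\le\lambda.
\]
The function $f=\lambda\1_{\{\omega^\circ\notin K\}}$ is moderate: $Q_\eta[\e^f]$ is at most $2$ if $\eta(A)\le\lambda$, and at most $\e^\lambda\le\e^{\eta(A)}$ otherwise. By Lemma~\ref{lem:moderate} and~\eqref{eq:boundary}, we have $R_n(\omega^\circ\notin K)\le2\epsilon$ outside an event of probability at most $\e^{-\alpha v_n+o(v_n)}$.

Since $R_n$ is stationary and $d_E(\theta_{(0,r)}\omega,\omega^\circ)\le\epsilon$, the law of $\omega^\circ$ under $R_n$ is within distance $\epsilon$ of $R_n$. If this law gives mass at most $2\epsilon$ to $K^c$, it is within $2\epsilon$ of the compact set $\mathcal K$ of all laws on $K$. This proves~\eqref{eq:nearcompact}.

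\emph{Step 2: Completeness.}
Fix $\alpha>0$. For each $j\ge1$, Step~1 provides a compact $\mathcal K_j$ such that $Q_n(\dist(R_n,\mathcal K_j)>1/j)\le\e^{-(\alpha+j)v_n}$ for all large $n$. Each single law on the Polish space $\mathcal P(E)$ is tight, so after enlarging $\mathcal K_j$ this bound holds for all $n$. The set
\[
\{P\in\PP(E)\colon\dist(P,\mathcal K_j)\le1/j\text{ for all }j\}
\]
is closed and totally bounded, hence compact. The probability that $R_n$ misses it is at most $\sum_{j\ge1}\e^{-(\alpha+j)v_n}\le\e^{-\alpha v_n}$.
\end{proof}

\section{Proofs for the interacting dynamics}\label{sec:interacting}

\subsection{Change of measure}
We use two classical facts about a marked point process with predictable compensator $\sigma$ that has a density in time. First, let $y>0$ be predictable and suppose that
\[
\exp\Big(\sum_{\text{points up to time }t}\log y-\int_{\text{times}\,\le t}(y-1)\,\dd\sigma\Big),
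\]
which is always a local martingale for locally bounded $y$, is a martingale. Under the measure with this density, the compensator is $y\sigma$ \cite[Theorem~4.5]{Jac75}. Second, if $\sigma$ is deterministic, the process is Poisson and independent of the initial $\sigma$-algebra \cite[Theorem~II.4.8]{JS03}.

\begin{proof}[Proof of Proposition~\ref{prop:density}(i)]
In the graphical construction, reveal the initial particles with their lifetimes at time $0$, and each proposal with its marks when it occurs. The births in $\Delta_n$, marked with their lifetimes $\tau$, have compensator $b_n(x,\omega_{t-})\,\dd x\,\dd t\,\e^{-\tau}\dd\tau$. For $y=1/b_n$, the local martingale above has terminal value $\e^{-\Ln}$. It is dominated by $\exp(\e^Lv_n+L\cdot\#\{\text{proposals in }\Delta_n\})$, which is integrable, so it is a martingale.

The change of measure preserves the law of the initial particles and their lifetimes. It turns the marked births in $\Delta_n$ into an independent Poisson process of intensity $\dd x\,\dd t\,\e^{-\tau}\dd\tau$. These data determine the path in $\Delta_n$, so $\Qt=Q_n$ on $\Fcal_{\Delta_n}$.

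Finally, $\Ln\le v_n+L\cdot\#\{\text{births in }\Delta_n\}$, and under $\Qt$ this count is Poisson with mean $v_n$. Hence $\Qt[\e^{2\Ln}]\le\exp((1+\e^{2L})v_n)\le\e^{2\kappa v_n}$, and the Cauchy--Schwarz inequality gives~\eqref{eq:CS}.
\end{proof}

\subsection{Approximation of the density}
Let $A=(-R-1,R+2)^d$ and $W=A\times[0,1]$, so that $F$ depends only on the path in $W$. We read off births from snapshots. Let $\Phi(\eta,\eta')=0$ if $\eta'(C)\le\eta(C)$. Otherwise, let $\Phi(\eta,\eta')$ be the number
\[
\int_C(\eta'-\eta)(\dd x)\,\log b(x,\eta),
\]
truncated to $[-L,L]$. Define
\[
F_m(\omega)=1-b(0,\omega_0)+\sum_{k=1}^m\Phi\big(\omega_{(k-1)/m},\omega_{k/m}\big),\qquad m\in\N.
\]
We read $|F-F_m|$ as zero on paths that are not legal inside $W$.

\begin{lemma}[Time discretisation]\label{lem:discrete}
Each $F_m$ is bounded, and $P\mapsto P[F_m]$ is continuous on $\PP(E)$. For every $\lambda>0$ there is an $m$ such that $\lambda|F-F_m|$ is moderate.
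\end{lemma}

\begin{proof}
The function $\Phi$ is bounded, and it is continuous at every pair of configurations without points on $\partial C$. By Lemma~\ref{lem:topology}(ii), $F_m$ is continuous almost everywhere under every $P\in\PP(E)$. This gives the first claim.

Let $N$ be the number of births in $C\times(0,1]$. Let $\Gamma_m$ be the event that two of the births and deaths in $W$ are at most $1/m$ apart in time. A non-zero term in the sum defining $F_m$ requires a birth in $C$ during the corresponding time slot. So the sums in $F$ and in $F_m$ are both bounded by $LN$ in absolute value. Outside $\Gamma_m$, each slot contains at most one change in $A$, and the two sums coincide. Thus
\[
|F-F_m|\le2LN\1_{\Gamma_m}.
\]
Under $Q_\eta$, the variable $N$ is Poisson with mean one. Hence $Q_\eta[\exp(2\lambda LN\1_{\Gamma_m})]\le\exp(\e^{2\lambda L})$, which gives~\eqref{eq:moderate} whenever $\eta(A)\ge\e^{2\lambda L}$. By~\eqref{eq:free}, this expectation depends on $\eta$ only through the number $\eta(A)$. It tends to $1$ as $m\to\infty$ by dominated convergence, because $\Gamma_m$ decreases to a null set. For large $m$, it is therefore at most $\e$ for each of the finitely many remaining values of $\eta(A)$.
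\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}(ii)]
By Fubini's theorem, a birth at $(x,t)$ contributes $w\log b(x,\omega_{t-})$ to $S_nF$, where
\[
w=\big|\{z\colon z+W\subset\Delta_n,\ (x,t)\in z+C\times(0,1]\}\big|\in[0,1].
\]
If $w>0$, then $(x,t)\in\Delta_n$ and $B_R(x)\subset\Lambda_n$, so $b$ and $b_n$ agree at $x$. Moreover, $w=1$ throughout $\Delta_n$, except in the layer within sup-norm distance $R+2$ of its boundary. Let $N^\partial_n$ be the number of births in this layer. The integral terms in $\Ln$ and $S_nF$ differ by $O(n^d)$, so $|\Ln-S_nF|\le LN^\partial_n+O(n^d)$. Together with~\eqref{eq:boundary}, we obtain for each fixed $m$
\begin{equation}\label{eq:four}
\begin{split}
\Big|\frac{\Ln}{v_n}-P[F]\Big|\le{}&\frac{LN_n^\partial+O(n^d)}{v_n}+\frac{S_n|F-F_m|}{v_n}\\
&+\big|R_n[F_m]-P[F_m]\big|+P\big[|F-F_m|\big].
\end{split}
\end{equation}
The right-hand side is $\Fcal_{\Delta_n}$-measurable, so we may estimate it under $Q_n$.

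Take $m$ from Lemma~\ref{lem:discrete} with $\lambda=4c_W(1+\alpha+H(P))/\epsilon$. By Lemma~\ref{lem:moderate}, the fourth term in~\eqref{eq:four} is at most $\epsilon/4$; in particular, $F$ is $P$-integrable. By the same lemma, the second term exceeds $\epsilon/4$ with probability at most $\e^{-\alpha v_n+o(v_n)}$. For small $\delta$, the third term is at most $\epsilon/4$ on $U_n(P,\delta)$. Finally, $N_n^\partial$ is Poisson with mean $O(n^d)$, so $Q_n[\e^{sN_n^\partial}]=\e^{o(v_n)}$ for every $s>0$. By Markov's inequality, the first term exceeds $\epsilon/4$ with probability at most $\e^{-\alpha v_n}$ for large $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proofs for the minimum entropy problem}\label{sec:marginal}

\subsection{Time reversal}

\begin{proof}[Proof of Lemma~\ref{lem:reversal}]
For $s,t\ge0$ we have $(\sqrt s-\sqrt t)^2=\sup_{u\in\R}\{s(1-\e^u)+t(1-\e^{-u})\}$. Apply this to densities $s,t$ of the finite measures $b_0\mu$ and $\mu_0^!$, and truncate the optimiser $\frac12\log(t/s)$. By monotone convergence, there is a bounded measurable $u\colon\Om\to\R$ with
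\begin{equation}\label{eq:testu}
\mu[b_0(1-\e^u)]+\mu_0^![1-\e^{-u}]>c.
\end{equation}
We may take $u$ to be a cylinder function of variables $\langle\eta,g\rangle$, $g\in C_c(\R^d)$. After multiplying by a cut-off in one more such variable, we may also assume that $u(\eta)=0$ when $\eta([-1,1]^d)$ is large. The function
\[
V(\eta)=b_0(\eta)\big(1-\e^{u(\eta)}\big)+\sum_{x\in\eta_C}\big(1-\e^{-u(\theta_x(\eta-\delta_x))}\big)
\]
is then bounded, since the sum vanishes for large $\eta(C)$. It is continuous wherever $\eta(\partial C)=0$. So $\Psi(\mu')=\mu'[V]$ is bounded and continuous on $\PP(\Om)$, and $\Psi(\mu)>c$ by~\eqref{eq:campbell} and~\eqref{eq:testu}.

Put $u_n(x,\eta)=u(\theta_x\eta^{(n)})$. As $u$ is local, $u(\theta_x(\eta^{(n)}-\delta_x))=u_n(x,\eta-\delta_x)$ for $x\in\eta_{\Lambda_n}$ once $n$ is large. By periodicity, under $\Qe$,
\[
v_n\Psi(M_n)=\int_0^n\dd t\,\Big(\int_{\Lambda_n}\dd x\,b(x,\omega_t^{(n)})\big(1-\e^{u_n(x,\omega_t)}\big)+\sum_{x\in\omega_t}\big(1-\e^{-u_n(x,\omega_t-\delta_x)}\big)\Big).
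\]
Let
\[
Y=\sum_{\text{births }(x,t)\in\Delta_n}u_n(x,\omega_{t-})-\sum_{\text{deaths }(x,t)\in\Delta_n}u_n(x,\omega_t).
\]
Then $\e^{Y+v_n\Psi(M_n)}$ is the terminal value of the exponential local martingale that multiplies birth rates by $\e^{u_n}$ and death rates by $\e^{-u_n}$. Its expectation is thus at most one. Reversing time on $[0,n]$ preserves $\Qe$ and $M_n$. It exchanges births with deaths and so turns $Y$ into $-Y$. Consequently,
\[
\Qe\big[\e^{v_n\Psi(M_n)}\big]\le\Qe\big[\e^{v_n\Psi(M_n)}\cosh Y\big]\le1.\qedhere
\]
\end{proof}

\subsection{The spectral bound}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
\emph{Step 1: A trial law.}
We use the cells of Section~\ref{sec:lower}. Let $\mathsf K$ be the Markov kernel on $\Lambda_n\times\Om$ that, given $(x,\eta)$, deletes the points outside $\Lambda_n$ and moves $x$ and each remaining point independently to a uniform position in its cell. Let $X$ be uniform in $\Lambda_n$, let $\eta\sim\mu$ be independent of $X$, and let $(X',\eta')$ be their image under $\mathsf K$. Then $X'$ is uniform and independent of $\eta'$.

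With probability tending to one, $\eta$ is sparse and $X$ is further than $r+1$ from $\partial\Lambda_n$, for any fixed $r$. In that case $\|\theta_X\eta-\theta_{X'}\eta'^{(n)}\|_r\le2\sqrt{d/n}$. Thus $d_\Om(\theta_X\eta,\theta_{X'}\eta'^{(n)})\to0$ in probability. Since $\theta_X\eta$ has the fixed law $\mu$, it follows that
\begin{equation}\label{eq:smooth}
\mathbb E\big|f(\theta_X\eta)-f(\theta_{X'}\eta'^{(n)})\big|\to0,\qquad f\in C_b(\Om).
\end{equation}
Let $\mu_n'$ be the law of $\eta'$, and let $\mu_n$ be this law conditioned on sparseness. Put $V_n(\eta)=\int_{\Lambda_n}\dd x\,V(\theta_x\eta^{(n)})$. By~\eqref{eq:smooth},
\begin{equation}\label{eq:potential}
\mu_n[V_n]=n^d\big(\mu[V]+o(1)\big).
\end{equation}
Given the cell counts, $\mu_n$ and $\pi_n$ have the same conditional law, so $\dd\mu_n/\dd\pi_n=\mu_n([\eta])/\pi_n([\eta])$. By (S2) and~\eqref{eq:gamma}, the function $\varphi_n=(\dd\mu_n/\dd\gamma_n)^{1/2}$ satisfies $\|\varphi_n\|_\infty\le\e^{o(v_n)}$.

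\emph{Step 2: Feynman--Kac.}
The generator $\mathscr L_n$ of the periodic dynamics is self-adjoint in $L^2(\gamma_n)$. The unit vector $\varphi_n$ lies in its domain, since it is bounded and vanishes when there are more than $k_n$ particles. Put $\mathcal E_n=-\langle\varphi_n,\mathscr L_n\varphi_n\rangle_{\gamma_n}$. We have $v_nM_n[V]=\int_0^n\dd t\,V_n(\omega_t)$. The Feynman--Kac formula, and Jensen's inequality for the spectral measure of $\mathscr L_n+V_n$ at $\varphi_n$, give
\[
\|\varphi_n\|_\infty^2\,\Qe\big[\e^{v_nM_n[V]}\big]\ge\big\langle\varphi_n,\e^{n(\mathscr L_n+V_n)}\varphi_n\big\rangle_{\gamma_n}\ge\exp\big(n\mu_n[V_n]-n\mathcal E_n\big).
\]
In view of~\eqref{eq:potential}, it remains to show that $\mathcal E_n\le n^d(J(\mu)+o(1))$.

\emph{Step 3: The Dirichlet form.}
For a law $\sigma$ of configurations in $\Lambda_n$, define measures in the variables $(x,\eta)$ by
\[
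\mathsf B(\sigma)[g]=\int\sigma(\dd\eta)\int_{\Lambda_n}\dd x\,b(x,\eta^{(n)})g(x,\eta),\qquad\mathsf D(\sigma)[g]=\int\sigma(\dd\eta)\sum_{x\in\eta_{\Lambda_n}}g(x,\eta-\delta_x).
\]
Detailed balance says that $\mathsf B(\gamma_n)=\mathsf D(\gamma_n)$. With respect to this measure, $\mathsf B(\mu_n)$ and $\mathsf D(\mu_n)$ have densities $\varphi_n(\eta)^2$ and $\varphi_n(\eta+\delta_x)^2$. Hence
\[
\mathcal E_n=\int\big(\varphi_n(\eta+\delta_x)-\varphi_n(\eta)\big)^2\,\dd\mathsf B(\gamma_n)=2\Hel^2\big(\mathsf B(\mu_n),\mathsf D(\mu_n)\big).
\]
Define $\mathsf B_\mu$ and $\mathsf D_\mu$ on $\Lambda_n\times\Om$ by the same formulas, with $\mu$ for $\sigma$ and $b(x,\eta)$ for $b(x,\eta^{(n)})$. By stationarity and~\eqref{eq:campbell}, the bijection $(x,\eta)\mapsto(x,\theta_x\eta)$ carries them to $\dd x\otimes b_0\mu$ and $\dd x\otimes\mu_0^!$. Markov kernels do not increase the Hellinger distance, so
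\begin{equation}\label{eq:dataprocessing}
2\Hel^2(\mathsf B_\mu\mathsf K,\mathsf D_\mu\mathsf K)\le2\Hel^2(\mathsf B_\mu,\mathsf D_\mu)=n^dJ(\mu).
\end{equation}

We now compare these measures in the total variation norm $\|\cdot\|$. Because points are moved independently, $\mathsf D_\mu\mathsf K=\mathsf D(\mu_n')$. By~\eqref{eq:smooth} with $f=b_0$, we have $\|\mathsf B_\mu\mathsf K-\mathsf B(\mu_n')\|=o(n^d)$. Passing from $\mu_n'$ to $\mu_n$ changes $\mathsf B$ and $\mathsf D$ by $o(n^d)$ as well. Indeed, we condition on an event of probability tending to one, $b$ is bounded, and the variables $\eta(\Lambda_n)/n^d$ are uniformly integrable under $\mu$, being averages of identically distributed integrable variables. Finally, $\Hel$ is a metric and $2\Hel^2(\mathfrak M,\mathfrak N)\le\|\mathfrak M-\mathfrak N\|$. So~\eqref{eq:dataprocessing} gives $\sqrt{\mathcal E_n}\le\sqrt{n^dJ(\mu)}+o(n^{d/2})$, as required.
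\end{proof}

\subsection*{Disclosure of AI use}
This manuscript, including its proofs, was produced by an AI system.

\appendix
\section{The topology of the path space}\label{app:topology}

\begin{proof}[Proof of Lemma~\ref{lem:topology}]
(i) Choose non-negative $1$-Lipschitz functions $g_1,g_2,\ldots\in C_c(\R^d)$ such that every non-negative $g\in C_c(\R^d)$ is a uniform limit of multiples of them, with supports in a common compact set. Then
\[
d_\Om(\eta,\eta')=\sum_{j\ge1}2^{-j}\big(1\wedge|\langle\eta-\eta',g_j\rangle|\big)
\]
is a complete separable metric for the vague topology, see \cite[Theorem~A2.3]{Kal02}. Let $d_{u,v}$ be Billingsley's complete $J_1$ metric on $D([-u,v];\Om)$ \cite[Section~12]{Bil99}, which is dominated by the uniform distance. As in \cite[Section~2]{Whi80}, the separable metric
\[
d_E(\omega,\omega')=\int_0^\infty\!\!\int_0^\infty\dd u\,\dd v\,\e^{-u-v}\big(1\wedge d_{u,v}(\omega,\omega')\big)
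\]
induces the local $J_1$ topology. Convergence in this topology means $J_1$ convergence on every compact interval whose endpoints are continuity points of the limit.

To check completeness, pass from a Cauchy sequence to a subsequence with summable increments. For almost all $(u,v)$, its restrictions are Cauchy for $d_{u,v}$ and hence converge. Any two of these limits agree at their common continuity points in the interior of the common time interval, and then on all of that interior by right continuity. They patch together to a path in $E$, which is the limit of the sequence.

Splitting the integral at $u\vee v=r$ gives~\eqref{eq:metric} with
\[
\epsilon_r=2\e^{-r}+\sum_{j\colon\operatorname{supp}g_j\not\subset(-r,r)^d}2^{-j}.
\]

(ii) Evaluation at $t$ is continuous at every path that does not jump at $t$. A path has countably many jump times, and for each $\eta$ the set $\{x\colon\eta(x+\partial C)>0\}$ is Lebesgue-null. By Fubini's theorem and shift invariance, both exceptional events have probability zero.
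\end{proof}

\end{document}
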